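\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand\epsilon{\varepsilon}
\newcommand\F{\mathbb{F}_q}
\newcommand\LL{\mathbb{F}_{q^r}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\ua{\boldsymbol{a}}
\newcommand\ub{\boldsymbol{b}}
\newcommand\ue{\boldsymbol{e}}
\newcommand\up{\boldsymbol{p}}
\newcommand\uu{\boldsymbol{u}}
\newcommand\uv{\boldsymbol{v}}
\newcommand\uw{\boldsymbol{w}}
\newcommand\ux{\boldsymbol{x}}
\newcommand\uy{\boldsymbol{y}}
\newcommand\uX{\boldsymbol{X}}
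\newcommand\Nrd{N_{\mathrm{rd}}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Supp{Supp}
\DeclareMathOperator\Newt{Newt}
\DeclareMathOperator\wdt{wd}
\DeclareMathOperator\LRM{LRM}
\DeclareMathOperator\Card{Card}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Nm{N}
\DeclareMathOperator\vol{vol}

\title{The minimum distance of linearized Reed--Muller codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T71, 94B05, 16S36, 52B20}

\begin{document}

\begin{abstract}
We study the linearized Reed--Muller codes of Berardini and Caruso for
arbitrary twisting automorphisms. We show that the degree $c$ in their bound
on the minimum distance can be replaced by $c/\lambda$, where $\lambda$ is the
length of a shortest vector in the lattice of central monomials, and that the
new bound is the exact minimum distance when $\lambda$ divides $c$. This holds
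for all twists when $q$ exceeds an explicit multiple of $c^2$, and over every
finite field under a condition on the lattice. For any degree, and more
generally for any convex set of exponents in $m$ variables, we determine the
minimum distance up to $O(q^{m-3/2})$ by means of a weighted Minkowski length.
An example involving elliptic curves shows that this error term does occur.
\end{abstract}

\maketitle

\section{Introduction}

The sum-rank metric measures errors which are spread over several matrices, as
happens in multi-shot network coding. It contains the Hamming metric and the
rank metric as extreme cases. Several classical families of evaluation codes
have been carried over to it with the help of Ore polynomials, starting with
Reed--Solomon codes \cite{MP18}.

Let $\LL/\F$ be an extension of finite fields of degree $r$, with Frobenius
$\Phi:x\mapsto x^q$. The \emph{sum-rank weight} of an element of
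$\End_{\F}(\LL)^s$ is the sum of the ranks of its $s$ components. A \emph{code}
is an $\LL$-subspace of $\End_{\F}(\LL)^s$. It has a length $n=sr$, a dimension
$k$ over $\LL$, and a minimum distance $d$, which is the least weight of a
nonzero codeword.

Berardini and Caruso \cite{BC25} defined the \emph{linearized Reed--Muller code}
$\LRM(\ue;c)$ by evaluating the Ore polynomials of total degree at most $c$ in
$m$ variables, the $i$-th variable being twisted by $\Phi^{e_i}$. Here
$\ue=(e_1,\dots,e_m)$ is any tuple with $\gcd(e_1,\dots,e_m,r)=1$. The length is
$r(q-1)^m$, and their main theorem \cite[Theorem~3.1]{BC25} states that, for
$1\le c\le q-2$,
\begin{equation}\label{eq:BC}
k=\binom{c+m}{m}\qquad\text{and}\qquad d\ge r(q-1)^{m-1}(q-1-c).
\end{equation}
This bound ignores $\ue$. They noticed that it is sharp for some $\ue$ and not
for others, and suggested investigating this \cite[Remark~3.2]{BC25}.

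Recently, Neri and Zampella \cite{NZ26} computed the dimension of all these
codes. They also found the exact minimum distance, in every degree, when a
monomial change of variables turns the set of exponents into a lower set in one
of their quotient algebras. This applies to $\LRM(\ue;c)$ when the orders of the
$\Phi^{e_i}$ are pairwise coprime, which for prime $r$ means that only one
variable is twisted. To our knowledge, \eqref{eq:BC} has remained the best bound
for general $\ue$.

\subsection*{Our contribution}
We treat all $\ue$. The relevant invariant is the least integer $\lambda$ such
that two distinct monomials of degree at most $\lambda$ induce the same
automorphism of $\LL$. Our main result (Theorem~\ref{th:main}) is that
\begin{equation}\label{eq:new}
d\ge r(q-1)^{m-1}\Big(q-1-\frac c\lambda\Big),
\qquad\text{with equality if $\lambda$ divides $c$.}
\end{equation}
We prove this for every $\ue$ when $\sqrt q\ge 11m^2\lambda^2rc$. We also prove
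it for every $q$ and every $c<\lambda(q-1)$ under a condition on $\ue$, which for
$m=2$ reads $\lambda^2\le r$. Some hypothesis is necessary
(Remark~\ref{rem:fail}). Without any, the inequality holds with $c/\lambda$
multiplied by $m(m-1)$, or by $4/3$ if $m=2$ (Theorem~\ref{th:allq}).

Secondly, we deal with all degrees, and with the codes attached to an arbitrary
compact convex set $C$ of exponents. Theorem~\ref{th:convex} gives
\[
d=r(q-1)^m-\ell_{\ue}(C)\,(q-1)^{m-1}+O(q^{m-3/2})
\]
with explicit constants, where $\ell_{\ue}(C)$ is a combinatorial invariant. For
$\LRM(\ue;c)$, it is the value of a knapsack problem indexed by the divisors of
$r$. The error term is arithmetic in nature: already for $m=2$, $r=3$ and $c=1$,
the minimum distance is governed by elliptic curves with many points
(Proposition~\ref{prop:elliptic}). The key step is an integrality property of
the factors of a reduced norm (Theorem~\ref{th:width}), which is needed because
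these factors are not known to come from a factorisation of the Ore polynomial.

Finally, \eqref{eq:new} changes the comparison between the known families. Over
large fields, suitable codes $\LRM(\ue;c)$ have the same length and minimum
distance as the ``almost commutative'' codes, which are the best ones in
\cite{BC25}, and a dimension which is larger by a factor approaching
$2^m/(m+1)$ (\S\ref{sssec:better}).

\smallskip
Several of our tools have precedents. Counting zeroes through the reduced norm
is the method of \cite{BC25}. For toric codes, that is for $r=1$, the idea of
combining Minkowski decompositions with the Weil bound is due to Little and
Schenck \cite{LS06} and to Soprunov and Soprunova \cite{SS09}, who introduced
the Minkowski length. Newton polytopes of determinants over twisted Laurent
rings were studied, with other aims, by Kielak \cite{Kie20}. The inequality
$\lambda>h$ means that $(0,e_1,\dots,e_m)$ is a $B_h$-sequence in $\Z/r\Z$; see
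\cite{KT17} for the lattice interpretation of those.

\subsection*{Organisation of the paper}
Section~\ref{sec:ore} recalls the evaluation of multivariate Ore polynomials and
studies the factors of their reduced norms. In Section~\ref{sec:codes}, we apply
this to the minimum distance, first for the total degree and then for convex
sets, and we conclude with examples.

\section{Multivariate Ore polynomial rings}\label{sec:ore}

Throughout, we fix $m\ge2$ and $\ue\in\Z^m$ with $\gcd(e_1,\dots,e_m,r)=1$. We
denote by $R$ the ring of finite sums $f=\sum_{\uu\in\Z^m}a_{\uu}\uX^{\uu}$, with
$a_{\uu}\in\LL$, subject to the rules
\[
\uX^{\uu}\uX^{\uv}=\uX^{\uu+\uv},\qquad
\uX^{\uu}a=\Phi^{\ue\cdot\uu}(a)\uX^{\uu}\quad(a\in\LL).
\]
It is a domain. The support of $f$ is $\Supp(f)=\{\uu: a_{\uu}\neq0\}$, and its
convex hull is the Newton polytope $\Newt(f)$. Recall that
$\Newt(fg)=\Newt(f)+\Newt(g)$.

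\subsection{Evaluation of multivariate Ore polynomials}

We borrow the following from \cite[\S2.1]{BC25}. The lattice
\[
L=\{\uu\in\Z^m:\ \ue\cdot\uu\equiv0 \pmod r\}
\]
satisfies $\Z^m/L\simeq\Z/r\Z$, and the centre of $R$ is the Laurent polynomial
ring $Z=\F[\uX^L]$. Set $H=\Hom(L,\F^\times)$. Each $\gamma\in H$ extends to a map
$\tilde\gamma:\Z^m\to\LL^\times$ such that
$\tilde\gamma(\uu+\uv)=\tilde\gamma(\uu)\Phi^{\ue\cdot\uu}(\tilde\gamma(\uv))$. We
fix one, and obtain a ring homomorphism
\[
\epsilon_\gamma:R\to\End_{\F}(\LL),\qquad
\sum a_{\uu}\uX^{\uu}\mapsto\sum a_{\uu}\tilde\gamma(\uu)\Phi^{\ue\cdot\uu}.
\]
A basis of $L$ identifies $H$ with $(\F^\times)^m$. An element $g\in Z$ thus has a
value $g(\gamma)$ and an order of vanishing $\ord_\gamma(g)$ at each
$\gamma\in H$. For nonzero $f\in R$ and $g\in Z$, we put
\[
\kappa(f)=\sum_{\gamma\in H}\dim_{\F}\ker\epsilon_\gamma(f),\qquad
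\omega(g)=\sum_{\gamma\in H}\ord_\gamma(g).
\]
Note that $\omega(gg')=\omega(g)+\omega(g')$, and that multiplying $f$ by a
monomial does not affect $\kappa(f)$.

For a primitive vector $\uw\in\Z^m$, we define
\[
\nu(\uw)=\gcd(r,\ue\cdot\uw),\qquad \rho(\uw)=r/\nu(\uw).
\]
Then $\rho(\uw)\uw$ generates $L\cap\Q\uw$. The next lemma, a form of the usual
construction of minimum weight words in linearized Reed--Solomon codes, will
supply our codewords of small weight.

\begin{lemma}\label{lem:line}
Let $\uw\in\Z^m$ be primitive, and write $\nu=\nu(\uw)$, $\rho=\rho(\uw)$. For
$a\in\F^\times$, the set $S=\{\gamma\in H:\gamma(\rho\uw)=a\}$ has $(q-1)^{m-1}$
elements. For $1\le s\le\rho$, there is a nonzero $f\in R$ supported in
$\{0,\uw,\dots,s\uw\}$ such that $\dim_{\F}\ker\epsilon_\gamma(f)\ge s\nu$ for all
$\gamma\in S$.
\end{lemma}

\begin{proof}
The first claim holds because $\rho\uw$ is primitive in $L$. The automorphism
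$\sigma=\Phi^{\ue\cdot\uw}$ has order $\rho$ and fixed field
$E=\mathbb F_{q^\nu}$, and $\epsilon_\gamma(\uX^{\uw})=\tilde\gamma(\uw)\sigma$ is
$E$-linear. Pick $\gamma_0\in S$ and $x_1,\dots,x_s\in\LL$ linearly independent
over $E$. The conditions $\epsilon_{\gamma_0}(f)(x_i)=0$ are $s$ linear equations
on the $s+1$ coefficients of $f$. They have a nonzero solution, for which
$\dim_{\F}\ker\epsilon_{\gamma_0}(f)\ge s\nu$.

For any $\gamma\in S$, the norm of $\tilde\gamma(\uw)$ to $E$ is
$\gamma(\rho\uw)=a$. By Hilbert~90,
$\tilde\gamma(\uw)=\tilde\gamma_0(\uw)\sigma(z)/z$ for some $z\in\LL^\times$. Hence
$\epsilon_\gamma(f)=z^{-1}\circ\epsilon_{\gamma_0}(f)\circ z$, and both kernels
have the same dimension.
\end{proof}

\subsection{Reduced norm}

Choose $\uv\in\Z^m$ with $\ue\cdot\uv\equiv1\pmod r$. The monomials $\uX^{i\uv}$,
$0\le i<r$, form a basis of $R$ as a left module over the commutative ring
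$\LL[\uX^L]$. Let $M=(M_{ij})$ be the matrix of $\mu_f:h\mapsto hf$, so that
$\uX^{i\uv}f=\sum_jM_{ij}\uX^{j\uv}$. The \emph{reduced norm} of $f$ is
$\Nrd(f)=\det M$. Conjugating by the diagonal matrix of the $\uX^{i\uv}$, we get
\begin{equation}\label{eq:det}
\Nrd(f)=\det\Bigg(\sum_{\ue\cdot\uu\equiv j-i \bmod r}
\Phi^i(a_{\uu})\uX^{\uu}\Bigg)_{i,j\in\Z/r\Z},
\end{equation}
computed in the \emph{commutative} ring of Laurent polynomials over $\LL$. The
first two items below are essentially in \cite[\S2.2]{BC25}; we include the
short proofs.

\begin{proposition}\label{prop:nrd}
Let $f\in R$ be nonzero.
\begin{enumerate}[(i)]
\item We have $\Nrd(f)\in Z$, and the determinant of $\mu_f$ over $Z$ is
$\Nrd(f)^r$.
\item For $\gamma\in H$, we have $\det\epsilon_\gamma(f)=\Nrd(f)(\gamma)$ and
$\dim_{\F}\ker\epsilon_\gamma(f)\le\ord_\gamma\Nrd(f)$. In particular,
$\kappa(f)\le\omega(\Nrd(f))$.
\item We have $\Newt(\Nrd(f))=r\Newt(f)$.
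\end{enumerate}
\end{proposition}

\begin{proof}
(i) Applying $\Phi$ to the coefficients in \eqref{eq:det} shifts both indices by
one, hence fixes the determinant. The determinant of $\mu_f$ over $Z$ is the norm
of $\Nrd(f)$ from $\LL[\uX^L]$ to $Z$, which is $\Nrd(f)^r$.

(ii) The $\epsilon_\gamma(\uX^{i\uv})$ form an $\LL$-basis of
$\End_{\F}(\LL)=\LL\otimes_{\F}\Hom_{\F}(\LL,\F)$. In this basis, $M(\gamma)$ is the
matrix of $\psi\mapsto\psi\circ\epsilon_\gamma(f)$, which is a scalar extension of
the transpose of $\epsilon_\gamma(f)$. Thus $M(\gamma)$ and $\epsilon_\gamma(f)$ have
the same rank and determinant. If their corank is $t$, constant row operations
make $t$ rows of $M$ vanish at $\gamma$, whence $\ord_\gamma\det M\ge t$.

(iii) Let $\varphi$ be a real linear form which is injective on $\Supp(f)$ and
maximal at $\uu$. In the matrix of \eqref{eq:det}, the coefficient of $\uX^{\uu}$
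has exactly one nonzero entry in each row and column, so it is invertible. The
maximum of $\varphi$ on $\Supp(\Nrd(f))$ is therefore $r\varphi(\uu)$. Such forms
are dense, so the two polytopes coincide.
\end{proof}

\subsection{Factors of the reduced norm}

The ring $Z$ is factorial, and its units are the nonzero multiples of monomials.
For nonzero $f\in R$, we write
\begin{equation}\label{eq:factor}
\Nrd(f)=(\text{unit})\cdot\prod_g g^{n_g},
\end{equation}
where the $g\in Z$ are irreducible and pairwise nonassociate, and $n_g\ge1$. For
a linear form $\varphi$, let $\wdt_\varphi(g)$ be the difference between the
maximum and the minimum of $\varphi$ on $\Supp(g)$.

\begin{theorem}\label{th:width}
For each $g$ in \eqref{eq:factor} and each $\varphi\in\Hom(\Z^m,\Z)$, the integer
$n_g\wdt_\varphi(g)$ is divisible by $r$.
\end{theorem}

\begin{proof}
We may assume that $\varphi$ is surjective and that $\wdt_\varphi(g)>0$. Set
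$L_0=L\cap\ker\varphi$ and $\varphi(L)=s\Z$ with $s>0$, so that $L_0$ has index
$r/s$ in $\ker\varphi$. Pick $\uu\in L$ with $\varphi(\uu)=s$, and put
$Y=\uX^{\uu}$. We invert all nonzero elements of the central subring
$\F[\uX^{L_0}]$, whose fraction field we call $K_0$. Then $Z$ becomes the principal
ideal domain $Z'=K_0[Y^{\pm1}]$, and $R$ becomes a ring $R'$.

The Ore polynomials supported in $\ker\varphi$ form a domain, which is free of
rank $r^2/s$ over $\F[\uX^{L_0}]$. Its localisation $K\subset R'$ is a domain of
dimension $r^2/s$ over $K_0$. It is therefore a division ring.

Consider the cokernel $W=R'/R'f$ of $\mu_f$, and its $g$-primary component $W_g$
as a $Z'$-module. By Gauss's lemma, $g$ remains irreducible in $Z'$, and its
multiplicity in $\Nrd(f)$ is still $n_g$. Moreover $Z'/gZ'$ has dimension
$\wdt_\varphi(g)/s$ over $K_0$. Since $\det_{Z'}\mu_f=\Nrd(f)^r$, the theory of
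elementary divisors gives
\[
\dim_{K_0}W_g=r\,n_g\wdt_\varphi(g)/s.
\]
On the other hand, $g$ is central, so $W_g$ is a left $R'$-submodule of $W$. In
particular it is a vector space over $K$, and its dimension over $K_0$ is a
multiple of $r^2/s$. The theorem follows.
\end{proof}

\begin{corollary}\label{cor:zonotope}
There exist $\ux_0\in\Z^m$ and, for each $g$ in \eqref{eq:factor}, a primitive
vector $\uw_g\in\Z^m$ and an integer $k_g\ge1$, such that
\[
\ux_0+\sum_g k_g\,[0,\uw_g]\subset\Newt(f)
\qquad\text{and}\qquad n_g\le k_g\,\nu(\uw_g).
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:nrd}(iii), there is $\ux\in\Q^m$ such that
$\Newt(f)=\ux+\sum_g\frac{n_g}r\Newt(g)$. Choose a real linear form $\varphi_0$
which is injective on each $\Supp(g)$. Let $\ua_g$ and $\ub_g$ be the points of
$\Supp(g)$ where it is minimal and maximal. They are distinct, as $g$ is not a
unit. Put $\uy_g=\frac{n_g}r(\ub_g-\ua_g)$.

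For $\varphi$ in an open cone containing $\varphi_0$, we have
$\wdt_\varphi(g)=\varphi(\ub_g-\ua_g)$. Theorem~\ref{th:width} then shows that
$\varphi(\uy_g)\in\Z$ for all integral $\varphi$ in this cone. These forms generate
$\Hom(\Z^m,\Z)$, so $\uy_g\in\Z^m$. Write $\uy_g=k_g\uw_g$ with $\uw_g$ primitive and
$k_g\ge1$. Since $\ub_g-\ua_g\in L$, it equals $j\rho(\uw_g)\uw_g$ for an integer
$j\ge1$, whence $k_g\nu(\uw_g)=jn_g\ge n_g$.

Lastly, $\ux_0=\ux+\sum_g\frac{n_g}r\ua_g$ is the only point of $\Newt(f)$ where
$\varphi_0$ is minimal. It is thus a vertex, and lies in $\Z^m$. The inclusion
follows from $[\ua_g,\ub_g]\subset\Newt(g)$.
\end{proof}

\section{Linearized Reed--Muller codes}\label{sec:codes}

\subsection{The code construction}

Let $\Delta=\{\ux\in\R_{\ge0}^m:x_1+\dots+x_m\le1\}$ be the standard simplex.

\begin{definition}[\cite{BC25}]
For a compact convex set $C\subset\R^m$ meeting $\Z^m$, the code $\LRM(\ue;C)$
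consists of the tuples $(\epsilon_\gamma(f))_{\gamma\in H}$ for $f\in R$ with
$\Supp(f)\subset C$. We set $\LRM(\ue;c)=\LRM(\ue;c\Delta)$.
\end{definition}

The codeword attached to $f\ne0$ has weight $r(q-1)^m-\kappa(f)$, so our task is
to maximise $\kappa(f)$. We measure a nonempty compact set $P\subset\R^m$ by its
\emph{size}
\[
\|P\|=\max_{\ux\in P}(x_1+\dots+x_m)-\sum_{i=1}^m\min_{\ux\in P}x_i .
\]
This is the least $t$ such that a translate of $t\Delta$ contains $P$; the
translation is integral if $P$ is a lattice polytope. The size is additive for
Minkowski sums. Setting $\|f\|=\|\Newt(f)\|$, we deduce from
Proposition~\ref{prop:nrd}(iii) that the factorisation \eqref{eq:factor} satisfies
\begin{equation}\label{eq:sizes}
\sum_gn_g\|g\|=\|\Nrd(f)\|=r\|f\|.
\end{equation}
The size of the segment $[0,\uu]$ defines a norm on $\R^m$, namely
\[
\|\uu\|=\max\Big(\sum_{u_i>0}u_i,\ \sum_{u_i<0}|u_i|\Big),
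\]
and the diameter of $P$ for this norm is at most $\|P\|$.

\begin{definition}
We fix a shortest nonzero vector $\uu_0$ of $L$ and set $\lambda=\|\uu_0\|$. We let
$\lambda'$ be the least distance from the line $\R\uu_0$ to a point of $L$ outside
this line.
\end{definition}

This $\lambda$ is the one of the introduction. It equals $1$ exactly when two of
$0,e_1,\dots,e_m$ are congruent modulo $r$. Rounding to the nearest multiple of
$\uu_0$ shows that $\lambda'\ge\lambda/2$. For $m=2$, we have
\begin{equation}\label{eq:plane}
\lambda'=r/\lambda\qquad\text{and}\qquad\lambda^2\le4r/3 .
\end{equation}
Indeed, the unit ball is then the hexagon with vertices $\pm(1,0)$, $\pm(0,1)$,
$\pm(1,-1)$. The form $\det(\uu_0,\cdot)$ has maximum $\lambda$ on it and maps $L$
onto $r\Z$, which gives the equality. The hexagon has area $3$, and the
inequality is Minkowski's theorem.

\subsection{Code's parameters}

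\begin{theorem}\label{th:main}
Let $c$ be an integer with $1\le c<\lambda(q-1)$. Assume one of the following:
\begin{enumerate}[(A)]
\item $\lambda'\ge\binom m2\lambda$, which for $m=2$ means $\lambda^2\le r$;
\item $\sqrt q\ge11\,m^2\lambda^2rc$.
\end{enumerate}
Then $\LRM(\ue;c)$ has dimension $\binom{c+m}m$, and its minimum distance satisfies
\[
d\ge r(q-1)^{m-1}\Big(q-1-\frac c\lambda\Big).
\]
Equality holds if $\lambda$ divides $c$. More generally, it holds if $\|\uw\|$
divides $c$, where $\uw$ is a primitive vector of $\Z^m$ proportional to a shortest
nonzero vector of $L$.
\end{theorem}

The proof occupies this subsection. Case (A) comes from the following estimate,
which is valid without any assumption.

\begin{theorem}\label{th:allq}
For all $q$ and all nonzero $f\in R$ with $\|f\|\le c$, we have
\[
\kappa(f)\le rc\,(q-1)^{m-1}\max\bigg(\frac1\lambda,\ \binom m2\frac1{\lambda'}\bigg)
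\le m(m-1)\,\frac{rc}\lambda\,(q-1)^{m-1}.
\]
For $m=2$, this gives
$\kappa(f)\le c(q-1)\max(r/\lambda,\lambda)\le\frac43\cdot\frac{rc}\lambda(q-1)$.
\end{theorem}

In two variables, \eqref{eq:BC} is therefore improved for every $q$ as soon as
$\lambda\ge2$. The proof is a variant of the induction behind the
Schwartz--Zippel lemma with multiplicities \cite{DKSS13}, run in a well-chosen
basis.

We extend the notation $\omega$ to $\F[\uX^\Lambda]$ for any lattice $\Lambda$, by
summing over $\Hom(\Lambda,\F^\times)$. Let $\Lambda$ have rank $t$, let
$\uv\in\Lambda$ be primitive and let $g\in\F[\uX^\Lambda]$ be nonzero. Write
$g=h\prod_{j=1}^s(\uX^{\uv}-a_j)$ with $a_j\in\F^\times$ and $s$ maximal. Complete
$\uv$ to a basis, and substitute $\uX^{\uv}=a\in\F^\times$ in $h$. This yields a
\emph{nonzero} $h_a\in\F[\uX^{\Lambda/\Z\uv}]$, supported in the projection of
$\Supp(h)$. Orders of vanishing cannot decrease under restriction, so
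\begin{equation}\label{eq:peel}
\omega(g)\le s(q-1)^{t-1}+\sum_{a\in\F^\times}\omega(h_a).
\end{equation}
Besides, $\Newt(g)=\Newt(h)+[0,s\uv]$.

\begin{lemma}\label{lem:lattice}
Let $\Lambda$ be a lattice of rank $t\ge1$ in a normed space, whose nonzero vectors
have norm at least $\mu>0$. If the support of a nonzero $g\in\F[\uX^\Lambda]$ has
diameter at most $D$, then
$\omega(g)\le\binom{t+1}2\frac D\mu(q-1)^{t-1}$.
\end{lemma}

\begin{proof}
Given a basis $(\uv_1,\dots,\uv_t)$ of $\Lambda$, let $\eta_i$ be the distance from
$\uv_i$ to the real span of $\uv_1,\dots,\uv_{i-1}$. In \eqref{eq:peel} with
$\uv=\uv_1$, we have $s\eta_1\le D$, and $\Supp(h_a)$ has diameter at most $D$ for
the quotient norm. Passing to this quotient preserves $\eta_2,\dots,\eta_t$. By
induction,
\[
\omega(g)\le D(q-1)^{t-1}\sum_{i=1}^t\frac1{\eta_i}.
\]
It is thus enough to find a basis with $\mu/\eta_i\le i$ for all $i$.

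Set $\Lambda_t=\Lambda$. For $i=t,\dots,1$, let $\varphi_i$ be a nonzero element of
$\Hom(\Lambda_i,\Z)$ of least dual norm, put $\Lambda_{i-1}=\ker\varphi_i$, and pick
$\uv_i\in\Lambda_i$ with $\varphi_i(\uv_i)=1$. The $\uv_i$ form a basis, and the dual
norm of $\varphi_i$ is $1/\eta_i$. Let $B$ be the unit ball of $\Lambda_i\otimes\R$
and $B^\circ$ its polar. Minkowski's theorem, applied to $\Lambda_i$ and to its
dual, gives $(\mu/\eta_i)^i\vol(B)\vol(B^\circ)\le4^i$. Kuperberg \cite{Kup08}
proved that $\vol(B)\vol(B^\circ)\ge\pi^i/i!$ for every symmetric convex body of
dimension $i$. Hence, for $i\ge2$,
\[
\frac\mu{\eta_i}\le\frac4\pi(i!)^{1/i}\le\frac{2(i+1)}\pi\le i .
\]
For $i=1$, we have $\eta_1=\|\uv_1\|\ge\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:allq}]
We use \eqref{eq:peel} with $\Lambda=L$, $\uv=\uu_0$ and $g=\Nrd(f)$. Additivity of
the size gives $s\lambda+\|h\|=r\|f\|\le rc$. The nonzero vectors of $L/\Z\uu_0$ have
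quotient norm at least $\lambda'$, so Lemma~\ref{lem:lattice} applies to each $h_a$
with $t=m-1$, $\mu=\lambda'$ and $D=\|h\|$. We obtain
\[
\kappa(f)\le\omega(g)\le(q-1)^{m-1}
\bigg(\frac{s\lambda}\lambda+\binom m2\frac{\|h\|}{\lambda'}\bigg).
\]
This proves the first inequality. The others follow from $\lambda'\ge\lambda/2$ and
\eqref{eq:plane}.
\end{proof}

For case (B), we examine the irreducible factors of $\Nrd(f)$ one at a time. Each
of them has size at least $\lambda$, and we begin with those of minimal size. The
fact that $\Z^m/L$ is cyclic is essential here.

\begin{lemma}\label{lem:minimal}
If $g\in Z$ has size $\lambda$, then $\Supp(g)=\{\ux_0,\dots,\ux_t\}$, where the
vectors $\ux_i-\ux_0$ $(1\le i\le t)$ are part of a basis of $L$. Consequently,
$\omega(g)\le(q-1)^{m-1}$.
\end{lemma}

\begin{proof}
Translate $\Supp(g)$ into $\lambda\Delta$ by an integral vector, and add a
coordinate so as to get points $\up_0,\dots,\up_t\in\N^{m+1}$ with coordinate sum
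$\lambda$. We identify $\Z^m$ with the vectors of sum zero in $\Z^{m+1}$. The norm
then becomes the sum of the positive coordinates. As $\|\up_i-\up_j\|\ge\lambda$ for
$i\ne j$, no coordinate is nonzero in two of the $\up_i$. In particular, the $\up_i$
are linearly independent.

Suppose that the $\up_i-\up_0$ are not part of a basis of $L$. Then there are a
prime $p$ and integers $z_0,\dots,z_t$ with sum zero, not all divisible by $p$, such
that $\frac1p\sum z_i\up_i\in L$. Call such a tuple $z$ \emph{bad}, and let
$I=\{i:p\nmid z_i\}$. For $i\in I$, the vector $\up_i/p$ is integral.

We may assume that $\Card(I)\le3$. Indeed, if $I$ contains three indices $i,j,l$,
the classes of $(\up_i-\up_j)/p$ and $(\up_i-\up_l)/p$ lie in the $p$-torsion of the
cyclic group $\Z^m/L$. They are thus linearly dependent over $\mathbb F_p$, and a
relation between them provides a bad tuple supported on $\{i,j,l\}$.

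The residues $\bar z_i\in[0,p)$ now add up to $p$ or $2p$. Replacing $z$ by $-z$ in
the second case, we may assume that they add up to $p$. Fix $i_0\in I$. The vector
$\frac1p\sum\bar z_i\up_i-\up_{i_0}$ differs from $\frac1p\sum z_i\up_i$ by an integral
combination of the $\up_i-\up_0$, so it lies in $L$. Its norm is
$\lambda(p-\bar z_{i_0})/p$, which is strictly between $0$ and $\lambda$. This is a
contradiction.

Thus, in suitable coordinates, $g$ is a monomial times a polynomial of degree one.
Its zeroes in $H$ are simple, and there are at most $(q-1)^{m-1}$ of them.
\end{proof}

To handle the other factors, we need coordinates in which the degree is under
control. The dual lattice $L^*\subset\Q^m$ contains $\Z^m$. It has a triangular
basis $(\varphi_1,\dots,\varphi_m)$ whose diagonal entries are inverses of positive
integers. Subtracting integral vectors, we can bring the other entries into
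$[0,1)$. On $\Delta$, we then have $\varphi_i\ge0$ and $\sum\varphi_i\le m$. Let
$Y_1,\dots,Y_m$ be the monomials attached to the dual basis of $L$. It follows that
\begin{equation}\label{eq:degree}
\parbox{0.8\textwidth}{every nonzero $g\in Z$ is a monomial times a polynomial
$G\in\F[Y_1,\dots,Y_m]$, divisible by no $Y_i$, with $\deg G\le m\|g\|$.}
\end{equation}

We shall rely on two known results.
\begin{enumerate}[(a)]
\item Two coprime polynomials of degrees $\delta_1$ and $\delta_2$ have at most
$\delta_1\delta_2q^{m-2}$ common zeroes in $\F^m$. This is B\'ezout's inequality
combined with \cite[Lemma~2.1]{CM06}.
\item Over an algebraically closed field, the compactly supported $l$-adic Betti
numbers of a hypersurface of degree at most $\delta$ in $\mathbb A^t$ add up to at
most $(\delta+1)^t$. This is due to Wan and Zhang \cite[\S1.2]{WZ25}.
\end{enumerate}

\begin{lemma}\label{lem:LW}
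Let $g\in Z$ be irreducible and set $\delta=m\|g\|$. If $\sqrt q\ge3\delta$, then
\[
\omega(g)\le(q-1)^{m-1}+5\delta^2q^{m-3/2}.
\]
\end{lemma}

\begin{proof}
Let $G$ be given by \eqref{eq:degree}. It is irreducible and $\F$ is perfect, so
one of its partial derivatives is nonzero, hence coprime to $G$. By (a), $G$ has at
most $\delta^2q^{m-2}$ multiple zeroes in $\F^m$. Each has order at most $\delta$,
so they contribute at most $\delta^3q^{m-2}\le\frac13\delta^2q^{m-3/2}$ to
$\omega(g)$. If $G$ is not absolutely irreducible, all of its conjugate factors
vanish at each rational zero. All rational zeroes are then multiple, and we are
done.

Otherwise, let $V$ be the hypersurface $G=0$ over $\overline{\mathbb F}_q$. By
Deligne's weak Lefschetz theorem \cite[Appendix]{Kat93}, if $V_1$ is a general
hyperplane section, the Gysin map $H_c^{i-2}(V_1)(-1)\to H^i_c(V)$ is surjective for
$i>\dim V$. Applying this $j$ times and then using (b), as in \cite[\S4]{WZ25}, we
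find
\[
\dim H_c^{m-1+j}(V)\le(\delta+1)^{m-j}\qquad(1\le j\le m-2).
\]
The groups $H^i_c(V)$ with $i\le m-1$ have total dimension at most $(\delta+1)^m$,
and $H_c^{2m-2}(V)$ is a line on which Frobenius acts by $q^{m-1}$. The Frobenius
eigenvalues on $H^i_c(V)$ have modulus at most $q^{i/2}$ \cite{Del80}. Since
$\delta\ge m\ge2$, we have $\delta+1\le\frac32\delta\le\frac12\sqrt q$, and the trace
formula gives
\[
\Card V(\F)-q^{m-1}\le\sum_{i=1}^{m-1}(\delta+1)^{i+1}q^{m-1-i/2}
\le2(\delta+1)^2q^{m-3/2}\le\tfrac92\delta^2q^{m-3/2}.
\]
Finally, $q^{m-1}-(q-1)^{m-1}\le\delta q^{m-2}\le\frac1{12}\delta^2q^{m-3/2}$. We
conclude because $\frac92+\frac13+\frac1{12}<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f\neq0$ be supported in $c\Delta$. We claim that
\begin{equation}\label{eq:claim}
\kappa(f)\le\frac{rc}\lambda(q-1)^{m-1}.
\end{equation}
Under (A), this is Theorem~\ref{th:allq}. Assume (B). By
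Proposition~\ref{prop:nrd}(ii) and \eqref{eq:sizes}, it suffices to prove that
$\omega(g)\le\frac D\lambda(q-1)^{m-1}$ for each factor $g$ in \eqref{eq:factor},
where $D=\|g\|$. For $D=\lambda$, this is Lemma~\ref{lem:minimal}. Otherwise
$\lambda+1\le D\le rc$, so that $D-\lambda\ge D/(2\lambda)$. Condition (B) implies
$\sqrt q\ge3mD$ and $(q-1)^{m-1}\ge\frac{10}{11}q^{m-1}$, and then
\[
5m^2D^2q^{m-3/2}\le\frac{5D}{11\lambda^2}\,q^{m-1}
\le\frac D{2\lambda^2}(q-1)^{m-1}\le\frac{D-\lambda}\lambda(q-1)^{m-1}.
\]
Lemma~\ref{lem:LW} now yields the required inequality, and \eqref{eq:claim} is
proved. It gives the lower bound on $d$. As $c<\lambda(q-1)$, it also shows that the
evaluation map is injective, whence the dimension.

We turn to the equality. Write $\nu=\nu(\uw)$ and $\rho=\rho(\uw)$. Then
$\lambda=\rho\|\uw\|$; in particular, $\|\uw\|$ divides $\lambda$. Assume that
$\|\uw\|$ divides $c$, and write $c/\|\uw\|=t\rho+s$ with $0\le s<\rho$. Since
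$t<q-1$, we can choose distinct $a_1,\dots,a_{t+1}\in\F^\times$. Let $f$ be the product
of the Ore polynomials given by Lemma~\ref{lem:line} for the pairs
$(a_1,\rho),\dots,(a_t,\rho)$ and, if $s>0$, for $(a_{t+1},s)$. We have $\|f\|\le c$, so
a multiple of $f$ by a monomial is supported in $c\Delta$. The corresponding sets $S$
are disjoint, and the nullity of a product of endomorphisms is at least that of each
factor. Hence
\[
\kappa(f)\ge(t\rho+s)\,\nu\,(q-1)^{m-1}=\frac{rc}\lambda(q-1)^{m-1}.\qedhere
\]
\end{proof}

\subsection{Arbitrary degrees and convex sets}

When $c$ is small compared with $\lambda$, the bound \eqref{eq:claim} can be far from
the truth. The correct coefficient of $(q-1)^{m-1}$ is the following invariant, which
for $r=1$ is the full Minkowski length of \cite{SS09}.

\begin{definition}
The \emph{weighted Minkowski length} $\ell_{\ue}(C)$ is the largest value of
$\nu(\uw_1)+\dots+\nu(\uw_t)$ over all inclusions
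\[
\ux_0+[0,\uw_1]+\dots+[0,\uw_t]\subset C,
\]
where $t\ge0$, $\ux_0\in\Z^m$, and the $\uw_j\in\Z^m$ are primitive and not necessarily
distinct.
\end{definition}

\begin{theorem}\label{th:convex}
Let $C\subset\R^m$ be a compact convex set meeting $\Z^m$. Let $c\ge\|C\|$ be a positive
integer, set $\delta=mrc$, and assume that $\sqrt q\ge3\delta$. Then the minimum distance
of $\LRM(\ue;C)$ satisfies
\[
-5\delta^2q^{m-3/2}\ \le\ d-(q-1)^{m-1}\big(r(q-1)-\ell_{\ue}(C)\big)\ \le\
\tfrac12\delta^2q^{m-2}.
\]
\end{theorem}

\begin{proof}
Let $f\ne0$ be supported in $C$. Corollary~\ref{cor:zonotope} gives
$\sum_gn_g\le\ell_{\ue}(C)$, while \eqref{eq:sizes} gives $\sum_gn_g\,m\|g\|\le\delta$. By
Proposition~\ref{prop:nrd}(ii) and Lemma~\ref{lem:LW},
\[
\kappa(f)\le\sum_gn_g\,\omega(g)\le\ell_{\ue}(C)(q-1)^{m-1}+5\delta^2q^{m-3/2}.
\]
This is the left inequality.

Conversely, let $\ux_0,\uw_1,\dots,\uw_t$ realise $\ell_{\ue}(C)$. After changing signs
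and $\ux_0$, we may assume that parallel $\uw_j$ are equal. Put $\nu_j=\nu(\uw_j)$ and
$\uu_j=\rho(\uw_j)\uw_j$. We have $t\le\sum\|\uw_j\|\le c\le q-2$, so we can choose
distinct $a_1,\dots,a_t\in\F^\times$. Let $f_j$ and $S_j$ be given by
Lemma~\ref{lem:line} for $\uw_j$, $a_j$ and $s=1$. The product
$f=\uX^{\ux_0}f_1\cdots f_t$ is nonzero and supported in $C$. Its codeword is nonzero by
\eqref{eq:BC}, since $\|f\|\le c\le q-2$.

For $\gamma\in H$, let $J=\{j:\gamma\in S_j\}$. If $J$ is nonempty, then
\[
\dim_{\F}\ker\epsilon_\gamma(f)\ge\max_{j\in J}\nu_j
\ge\sum_{j\in J}\nu_j-\sum_{i,j\in J,\ i<j}\nu_i\nu_j .
\]
The set $S_j$ is the zero locus of $\uX^{\uu_j}-a_j$, and these binomials are irreducible
in $Z$ and pairwise nonassociate. By \eqref{eq:degree} and (a), for $i\neq j$,
\[
\nu_i\nu_j\Card(S_i\cap S_j)\le\nu_i\nu_j\,m^2\|\uu_i\|\|\uu_j\|\,q^{m-2}
=m^2r^2\|\uw_i\|\|\uw_j\|\,q^{m-2}.
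\]
Summing over $\gamma$, we get
$\kappa(f)\ge\ell_{\ue}(C)(q-1)^{m-1}-\frac12\delta^2q^{m-2}$, which is the right
inequality.
\end{proof}

For the codes $\LRM(\ue;c)$, the invariant is easy to compute. Given a positive divisor
$j$ of $r$, let $\lambda_j$ be the least norm of a nonzero $\uu\in\Z^m$ such that $j$
divides $\ue\cdot\uu$. Thus $\lambda_1=1$ and $\lambda_r=\lambda$.

\begin{proposition}\label{prop:knapsack}
For every positive integer $c$,
\[
\ell_{\ue}(c\Delta)=\max\Big\{\sum_{j\mid r}j\,x_j\ :\ x_j\in\N,\
\sum_{j\mid r}\lambda_jx_j\le c\Big\}.
\]
If $r$ is prime, then $\ell_{\ue}(c\Delta)=c+(r-\lambda)\lfloor c/\lambda\rfloor$.
\end{proposition}

\begin{proof}
An integral translate of $\sum[0,\uw_i]$ lies in $c\Delta$ if and only if
$\sum\|\uw_i\|\le c$. A primitive $\uw$ with $\nu(\uw)=j$ has norm at least $\lambda_j$,
which gives the inequality $\le$. For the converse, write a vector realising $\lambda_j$
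as $s\uw$, with $\uw$ primitive and $s\ge1$. Then $j$ divides $\gcd(r,s\,\ue\cdot\uw)$,
so $j\le s\nu(\uw)$. Hence $s$ copies of $\uw$ have total norm $\lambda_j$ and total weight
at least $j$. The last formula follows because $\lambda\le r$.
\end{proof}

\subsection{Some examples}

\subsubsection{An exact formula over every field}
Take $r=5$ and $\ue=(1,2)$. The lattice $L$ contains $(2,-1)$ and $\lambda=2$, so that
condition (A) holds. For every $q$ and every even $c$ with $0<c<2(q-1)$, we get
$d=5(q-1)(q-1-c/2)$. The bound \eqref{eq:BC} is $5(q-1)(q-1-c)$, and it says nothing for
$c\ge q-1$.

\subsubsection{Beyond the ``almost commutative'' case}\label{sssec:better}
Take $r=m+1$ and $\ue=(1,2,\dots,m)$. Then $\lambda=2$, since $0,1,\dots,m$ are distinct
modulo $r$ and $e_1+e_m=r$. Let $t\ge1$ and assume that $\sqrt q\ge88\,m^2(m+1)t$. By
Theorem~\ref{th:main}, the code $\LRM(\ue;2t)$ has parameters
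\[
n=r(q-1)^m,\qquad k=\binom{2t+m}m,\qquad d=r(q-1)^{m-1}(q-1-t).
\]
The codes of \cite[Theorem~3.3]{BC25} with this length and designed distance are built on
simplices spanned by a basis of the central lattice. By \cite[\S3.3--3.4]{BC25}, their
dimension is at most
\[
k_0=\frac{(t+1)\cdots(t+m-1)(rt+m)}{m!},
\]
with equality in the almost commutative case. We always have $k>k_0$, because
\[
\frac k{\binom{t+m}m}=\prod_{i=1}^m\Big(1+\frac t{t+i}\Big)>1+\frac{mt}{t+m}
=\frac{k_0}{\binom{t+m}m}.
\]
For $t=1$, we obtain $\binom{m+2}2$ instead of $2m+1$. As $t$ grows, $k/k_0$ tends to
$2^m/(m+1)$.

For fixed $m$ and $t$ and large $q$, the $m$-variable lower-set codes of \cite{NZ26} in
the same ambient space cannot exceed $k_0$ either. Such a code comes from a factorisation
$r=r_1\cdots r_m$ into pairwise coprime integers and a lower set $S\subset\N^m$. Its
minimum distance is $r\min_{\uu\in S}\prod_i(q-1-u_i/r_i)$ \cite[Theorem~5.16]{NZ26}. If
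$S$ leaves the simplex $\sum u_i/r_i\le t$, it contains a point with
$t+1/r\le\sum u_i/r_i\le t+1$. Expanding the product then shows that the minimum distance
is less than $d$ for large $q$. If $S$ stays in this simplex, then $\Card(S)\le k_0$.

\subsubsection{Elliptic curves}
We finish with $r=3$, $\ue=(1,2)$ and $c=1$. Here $\ell_{\ue}(\Delta)=1$, and the next
result shows that the exponent $m-3/2$ in Theorem~\ref{th:convex} cannot be lowered in
general. The curves below also occur when counting elements of $\mathbb F_{q^3}$ with given
trace and norm \cite{Moi08}.

\begin{proposition}\label{prop:elliptic}
If $q\ge5$ is prime and $r=3$, the minimum distance of $\LRM((1,2);1)$ is
\[
d=3(q-1)^2+3-3\bigg\lfloor\frac{q+1+2\sqrt q}3\bigg\rfloor .
\]
\end{proposition}

\begin{proof}
The centre is $\F[x^{\pm1},y^{\pm1}]$ with $x=X_1X_2$ and $y=X_1^3$. For
$f=a_0+a_1X_1+a_2X_2$, formula \eqref{eq:det} gives
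\[
y\,\Nrd(f)=\Nm(a_1)\,y^2-\Tr\big(a_0\Phi(a_1)\Phi^2(a_2)\big)\,xy+\Nm(a_0)\,y+\Nm(a_2)\,x^3,
\]
where $\Nm$ and $\Tr$ are the norm and trace of $\mathbb F_{q^3}/\F$. Suppose that $f\ne0$
and that some $a_i$ vanishes. Then $\Nrd(f)$ is a monomial, or a binomial whose exponents
differ by a primitive vector of $L$, so $\kappa(f)\le q-1$.

Otherwise, after rescaling $x$ and $y$, the equation $\Nrd(f)=0$ defines the cubic
\[
E:\quad y^2+\alpha xy+\beta y=x^3\qquad(\alpha\in\F,\ \beta\in\F^\times).
\]
Its points outside the torus are $\infty$, $(0,0)$ and $(0,-\beta)$, and they are smooth.
If $E$ is singular, it has one double point and at most $q+1$ smooth rational points,
whence $\kappa(f)\le q$. If $E$ is smooth, then $(0,0)$ has order $3$, and
Proposition~\ref{prop:nrd}(ii) gives $\kappa(f)=\Card E(\F)-3$.

Every pair $(\alpha,\beta)$ occurs. Indeed, each element of $\F^\times$ is a root of
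$T^3-\alpha T^2+sT-\beta$ for exactly one $s\in\F$, so one of these $q$ cubics is
irreducible. We take for $a_0$ one of its roots, together with $a_1=1$ and $a_2=-1$.
Moreover, every elliptic curve with a rational point of order $3$ has an equation of the
above form. Over a prime field, the orders of elliptic curves are exactly the integers $N$
with $|N-q-1|\le2\sqrt q$ \cite[Theorem~4.1]{Wat69}. The largest multiple of $3$ among them
is $3\lfloor(q+1+2\sqrt q)/3\rfloor$, which is at least $q+3$. The formula follows.
\end{proof}

\begin{remark}\label{rem:fail}
For $r=3$ and $\ue=(1,2)$, we have $\lambda=2$ and condition (A) fails. The inequality
\eqref{eq:claim} can then fail too. Over $\mathbb F_4$, the curve $y^2+y=x^3$ has $9$ points,
and the construction above gives an $f$ of degree $1$ with $\kappa(f)=6>\frac32(q-1)$.

Enlarging $q$ does not help if $c$ grows as well. Suppose that $3\nmid q-1$, and let
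$f=1+X_1^{q-1}+X_2^{q-1}$. Then $\epsilon_\gamma(f)=1+\tau+\tau^2$, where
$\tau=\epsilon_\gamma(X_1^{q-1})$ is $\Phi^{q-1}$-semilinear and $\tau^3=1$. By Hilbert~90,
$\epsilon_\gamma(f)$ is conjugate to the trace map, which has rank one. Thus
$\kappa(f)=2(q-1)^2$, which again violates \eqref{eq:claim}.

In both cases the bound of Theorem~\ref{th:allq} is attained. We do not know whether (B)
can be relaxed to $c\le\eta q$ for some $\eta>0$ depending only on $m$ and $r$.
\end{remark}

\end{document}
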